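\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\kq}{\mathbf{kq}}
\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\G}{\mathbf{G}_{m}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\vf}{\tilde{\mathsf{f}}}
\newcommand{\forg}{\mathrm{forg}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\upi}{\underline{\pi}}
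\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator*{\colim}{colim}

\title{{\bf A birational approach to very effective hermitian $K$-theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ananyevskiy, R\"ondigs and {\O}stv{\ae}r which identifies the cofiber of the Hopf map on very effective hermitian $K$-theory and computes the slices of that spectrum.
The geometric input is that the nondegenerate symmetric forms on a vector bundle are dense among all symmetric forms.
The proof needs no Grassmannian model of hermitian $K$-theory, and no prior knowledge of its slices or very effective slices.
\end{abstract}

\section{Introduction}

Wood's theorem says that complex topological $K$-theory is the cofiber of the Hopf map on real $K$-theory, for the periodic spectra as well as for their connective covers.
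Over a field of characteristic $\neq 2$, the periodic statement has an analogue relating the motivic spectra $\KQ$ and $\KGL$ of hermitian and algebraic $K$-theory \cite[Theorem 3.4]{RO}.
The role of connective covers is played by the very effective covers $\kq$ and $\kgl$ in the sense of \cite{SO}.
Passing to very effective covers is not an exact operation, so the connective statement requires a new argument.

Ananyevskiy, R\"ondigs and {\O}stv{\ae}r \cite[Proposition 2.11, Theorem 3.2]{ARO} established the cofiber sequence
\begin{equation}
\label{eq:intro-wood}
\Sigma^{1,1}\kq\xrightarrow{\eta}\kq\to\kgl
\end{equation}
and used it to compute the slices
\begin{equation}
\label{eq:intro-slices}
\s_q\kq\simeq
\bigvee_{0\leq m<q/2}\Sigma^{q+2m,q}\MZ/2\ \vee\
\begin{cases}
\Sigma^{2q,q}\MZ & q\geq 0\text{ even},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
They also showed that $\s_*\kq\to\s_*\KQ$ is a multiplicative inclusion of summands.
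This is the central result of \cite{ARO}, and we reprove all of it.
The Betti realization, cohomology and low homotopy groups of $\kq$ are deduced from it there; we do not revisit those deductions.

The hard step in the proof of \eqref{eq:intro-wood} in \cite{ARO} is the equivalence $\vf_0\KQ\simeq\vf_{-1}\KQ$, which is quoted from Bachmann's computation of the very effective slices of $\KQ$ \cite[Theorem 16]{Bac}.
That computation starts from symplectic $K$-theory and moves through the shifted dualities. It uses:
\begin{itemize}
\item the representability of symplectic $K$-theory by the infinite quaternionic Grassmannian, due to Panin--Walter and Schlichting--Tripathi;
\item Panin and Walter's study of the geometry of quaternionic Grassmannians;
\item the low-degree Grothendieck--Witt sheaves for the shifted dualities.
\end{itemize}
The proof of \eqref{eq:intro-slices} then compares with calculations on the slices of $\KQ$ in \cite[\S4.3]{RO}.
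The most recent proof we know, by Kolderup, R\"ondigs and {\O}stv{\ae}r \cite[\S4]{KRO}, covers Dedekind bases and characteristic $2$, and it also goes through Bachmann's argument.
These are the versions used in \cite{NRZ} and \cite{Ron}.

The proof given here needs none of the three items above, and nothing about the slices of $\KQ$.
In Section~\ref{sec:forms} we observe that the fibers of the map ``forget the form'' are dense open subschemes of affine spaces.
This shows directly that $\s_0\kq\simeq\s_0\kgl$, and the five lemma then gives \eqref{eq:intro-wood}; see Theorem~\ref{thm:wood}.
In Section~\ref{sec:slices} we use the rank of a hyperbolic form to compute the ring
\[
\bigoplus_{p,q}\pi_{p,q}\s_q\kq=\Z[\eta,a]/(2\eta).
\]
Its monomials index the summands in \eqref{eq:intro-slices}; see Theorem~\ref{thm:slices}.
Besides the basic properties of $\KQ$ and $\KGL$, we use Morel's connectivity theorem and Levine's theorems on the slice filtration.
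These do not concern forms, and the earlier proofs rely on them too.

The method of computing a zero slice by birational geometry and bar constructions is due to Voevodsky \cite[\S4]{Voe}, who applied it to $\KGL$.
We follow its treatment by Bachmann and Elmanto \cite{BE}.
The description of $BO_n$ by an open set of symmetric matrices is classical, and is used for Chow rings in \cite{Tot}.
The stack of symmetric forms appears as a framed model for $\kq$ in \cite{HJNY}, a result we do not need.
Our contribution is to apply the birational method to the forgetful map, and to deduce \eqref{eq:intro-wood} from the outcome.
Section~\ref{sec:slices} is a streamlined form of the induction in \cite{ARO}.

Our notation is collected in the following table. All categories are $\infty$-categories, and all colimits are homotopy colimits.

\medskip
\begin{tabular}{l|l}
$F$, $\Sm_F$ & field of characteristic $\neq2$, smooth $F$-schemes of finite type\\
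$\SH$, $\SH^{S^1}$ & motivic spectra, $\mathbf{A}^1$-invariant Nisnevich sheaves of spectra\\
$\omega^\infty\E\in\SH^{S^1}$ & the sheaf of mapping spectra $X\mapsto\mathrm{map}(\Sigma^\infty X_+,\E)$\\
$\pi_{s,t}\E$ & the group $[S^{s,t},\E]$, where $S^{s,t}=S^{s-t}\wedge\G^{\wedge t}$\\
$\upi_{s,t}\E$ & Nisnevich sheaf associated with $X\mapsto[\Sigma^{s,t}X_+,\E]$\\
$\f_q$, $\vf_q$, $\s_q$ & effective cover, very effective cover, slice\\
$\unit$, $\MZ$ & sphere spectrum, motivic cohomology spectrum
\end{tabular}

\section{Forgetting forms}
\label{sec:forms}

Pullback from the prime field to $F$ preserves $\KQ$, $\KGL$ and $\MZ$.
Being an essentially smooth base change, it commutes with $\vf_0$ and $\s_q$ \cite[Lemma B.1]{BH}.
It therefore suffices to prove Theorems~\ref{thm:wood} and~\ref{thm:slices} over perfect fields, and \emph{we assume from now on that $F$ is perfect}.

Let $\Vect(X)$ be the groupoid of vector bundles on $X\in\Sm_F$.
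Let $\Bil(X)$ be the groupoid of vector bundles with a nondegenerate symmetric bilinear form.
Direct sum makes both into presheaves of $E_\infty$-monoids.
Write $\B M$ for the connective spectrum obtained by group completing an $E_\infty$-monoid $M$.
Let $\I\subset\SH^{S^1}$ be the localizing subcategory generated by the objects $\G\wedge X_+$.
It is an ideal for the smash product, and the zero slice functor on $\SH^{S^1}$ is the localization which kills it.

We use the following standard results.

\begin{itemize}
\item[(A)] \emph{Connectivity} (\cite{Mor}; see \cite[Proposition 4]{Bac}).
A very effective spectrum has $\upi_{s,t}=0$ for $s<t$.
An effective spectrum with $\upi_{s,0}=0$ for $s<0$ is very effective.
The sheaves $\upi_{*,0}$, and hence $\omega^\infty$, detect equivalences of effective spectra.

\item[(B)] \emph{Levine's theorems} (\cite[\S6.4, Theorems 9.0.3 and 10.5.1]{Lev}; see also \cite{BE}).
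The functor $\omega^\infty$ commutes with $\s_0$, and the unit maps induce $\MZ\simeq\s_0\unit\simeq\s_0\KGL$.

\item[(C)] \emph{Periodic $K$-theories} (\cite{Hor}, \cite[Theorem 6.1, Appendix A]{Sch}, \cite[Theorem 3.4]{RO}, \cite{CHN}).
The forgetful map $\forg\colon\KQ\to\KGL$ is a map of commutative ring spectra, and there are invertible Bott elements $\alpha\in\pi_{8,4}\KQ$ and $\beta\in\pi_{2,1}\KGL$.
We have $[\Sigma^{s,t}X_+,\KGL]=K_{s-2t}(X)$, which vanishes for $s<2t$.
On affine schemes, the sectionwise connective cover of $\omega^\infty\KQ\to\omega^\infty\KGL$ is $\B\Bil\to\B\Vect$.
There is a cofiber sequence
\begin{equation}
\label{eq:periodic}
\Sigma^{1,1}\KQ\xrightarrow{\eta}\KQ\xrightarrow{\forg}\KGL\xrightarrow{\hyp}\Sigma^{2,1}\KQ,
\end{equation}
where $\hyp$ is division by $\beta$ followed by the hyperbolic map.
\end{itemize}

The group $\pi_{2q,q}\KQ$ is the Grothendieck--Witt group of $F$ for the duality shifted by $-q$.
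For this duality, the hyperbolic form on $F$ has underlying complex $F\oplus F[-q]$. Taking its rank gives
\begin{equation}
\label{eq:rank}
\forg(\hyp(\beta^{q+1}))=(1+(-1)^q)\beta^q.
\end{equation}

\begin{remark}
\label{rem:cover}
By its universal property, $\vf_0\E\to\E$ is an isomorphism on $[\Sigma^{s,t}X_+,-]$ for $s\geq t\geq0$.
Together with (A), this has three consequences.
\begin{enumerate}
\item The sheaf $\omega^\infty\vf_0\E$ is the Nisnevich sheafification of the sectionwise connective cover of $\omega^\infty\E$.
\item Let $\D$ be effective with $\upi_{s,0}\D=0$ for $s<0$. A map $\D\to\E$ which is an isomorphism on $\upi_{s,0}$ for $s\geq0$ lifts to an equivalence $\D\simeq\vf_0\E$.
\item In particular $\kgl=\f_0\KGL$. By (B), $\beta^q$ induces $\Sigma^{2q,q}\MZ\simeq\s_q\kgl$ for $q\geq0$.
\end{enumerate}
\end{remark}

\begin{definition}
A map $u$ of presheaves of spaces on $\Sm_F$ is an \emph{$\s_0$-equivalence} if the cofiber of $\Sigma^\infty_{S^1}u_+$ in $\SH^{S^1}$ lies in $\I$.
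\end{definition}

The next lemma is well known; compare \cite[Lemma 3.1]{BE}.

\begin{lemma}
\label{lem:birational}
The $\s_0$-equivalences are closed under composition, colimits and finite products.
They include vector bundle projections and dense open immersions in $\Sm_F$.
\end{lemma}

\begin{proof}
The closure properties hold because $\I$ is a localizing ideal.
Vector bundle projections are motivic equivalences.
Let $U\subset X$ be open and dense.
Since $F$ is perfect, generic smoothness gives open subschemes $U=U_0\subset\dots\subset U_r=X$ such that each reduced complement $U_i\smallsetminus U_{i-1}$ is smooth of positive codimension.
By homotopy purity \cite[Theorem 3.2.23]{MV}, $U_i/U_{i-1}$ is the Thom space of its normal bundle.
A trivializing cover expresses this Thom space as a colimit of spaces $S^{2c,c}\wedge Z_+$ with $Z$ smooth and $c\geq1$.
Their suspension spectra lie in $\I$.
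\end{proof}

\begin{proposition}
\label{prop:zero}
The forgetful map induces an equivalence $\s_0\kq\simeq\s_0\kgl$.
\end{proposition}

\begin{proof}
Let $X\to\Vect$ classify a vector bundle $V$ on $X\in\Sm_F$.
The pullback $X\times_{\Vect}\Bil$ is the $X$-scheme of nondegenerate symmetric bilinear forms on $V$.
It is open in the vector bundle of all symmetric bilinear forms on $V$.
It is dense because it meets every fiber: the identity matrix is nondegenerate.
By Lemma~\ref{lem:birational}, the projection $X\times_{\Vect}\Bil\to X$ is an $\s_0$-equivalence.
The presheaf $\Vect$ is the colimit of the representable presheaves over it, and colimits of presheaves commute with pullback.
Hence $\Bil\to\Vect$ is a colimit of such projections, and is an $\s_0$-equivalence.

For an $E_\infty$-monoid $M$ there is a natural equivalence
\[
\B M\simeq\colim_n\Sigma^{-n}\Sigma^\infty_{S^1}B^nM,
\]
where the $n$-fold bar construction $B^nM$ is the realization of a multisimplicial space whose terms are finite powers of $M$ \cite{Seg}.
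By Lemma~\ref{lem:birational}, every $B^n\Bil\to B^n\Vect$ is an $\s_0$-equivalence.
Thus the image in $\SH^{S^1}$ of $\B\Bil\to\B\Vect$ has cofiber in $\I$.
By (C) and Remark~\ref{rem:cover}(1), this image is $\omega^\infty\kq\to\omega^\infty\kgl$.

Let $\Q$ be the cofiber of $\kq\to\kgl$.
We have shown that $\omega^\infty\Q\in\I$, so (B) gives $\omega^\infty\s_0\Q\simeq\s_0\omega^\infty\Q=0$.
Since $\s_0\Q$ is effective, it vanishes by (A).
\end{proof}

\begin{theorem}
\label{thm:wood}
Over every field of characteristic $\neq2$ there is a cofiber sequence
\begin{equation}
\label{eq:wood}
\Sigma^{1,1}\kq\xrightarrow{\eta}\kq\xrightarrow{\forg}\kgl\xrightarrow{\hyp}\Sigma^{2,1}\kq
\end{equation}
which maps to \eqref{eq:periodic} by the covering maps.
\end{theorem}

\begin{proof}
Write the fiber of $\kq\to\kgl$ as $\Sigma^{1,1}\D$.
This fiber is effective, and its zero slice vanishes by Proposition~\ref{prop:zero}.
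Hence it is $1$-effective, which means that $\D$ is effective.

Comparing fibers with \eqref{eq:periodic} gives a map $c\colon\D\to\KQ$.
It also gives a map from the exact sequence
\[
\upi_{s+2,1}\kq\to\upi_{s+2,1}\kgl\to\upi_{s,0}\D\to\upi_{s+1,1}\kq\to\upi_{s+1,1}\kgl
\]
to the corresponding sequence for \eqref{eq:periodic}.
If $s\geq0$, this map is an isomorphism on the four outer terms, so $\upi_{s,0}(c)$ is an isomorphism.
If $s<0$, then $\upi_{s+1,1}\kq=0$ by (A), and $\upi_{s+2,1}\kgl=\upi_{s+2,1}\KGL$ is the sheaf associated with $K_s=0$.
So $\upi_{s,0}\D=0$ for $s<0$.
By Remark~\ref{rem:cover}(2), $c$ identifies $\D$ with $\kq$.

The resulting map $\Sigma^{1,1}\kq\to\kq$ agrees with $\eta$ after composition with $\kq\to\KQ$.
Its source is very effective, so it is $\eta$.
\end{proof}

\begin{remark}
The maps in \eqref{eq:wood} are the unique lifts of those in \eqref{eq:periodic}, so they agree with the maps in \cite{ARO}.
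Only $\hyp$ needs comment.
The fiber of $\Sigma^{2,1}\kq\to\Sigma^{2,1}\KQ$ is the fiber of $\KQ/\kq\to\KGL/\kgl$.
The space of maps from a very effective spectrum to either quotient is contractible, so the same holds for this fiber.
\end{remark}

\section{Slice calculations}
\label{sec:slices}

The functors $\vf_0$ and $\s_*$ are multiplicative \cite{GRSO}.
Thus $\s_*\kq\to\s_*\kgl$ and $\s_*\kq\to\s_*\KQ$ are maps of graded ring spectra, and the groups
\[
A_{p,q}=\pi_{p,q}\s_q\kq
\]
form a bigraded ring $A$.
The group $\pi_{p,0}\MZ$ is $\Z$ for $p=0$ and zero otherwise, so the corresponding ring for $\kgl$ is $\Z[\beta]$.
We regard $\eta$, $\alpha$ and $\beta$ as elements of these rings through the natural map $\pi_{p,q}\E=\pi_{p,q}\f_q\E\to\pi_{p,q}\s_q\E$.
By naturality, \eqref{eq:rank} remains valid there for $q\geq0$.

\begin{proposition}
\label{prop:ring}
There is a unique class $a\in A_{4,2}$ with $\forg(a)=\beta^2$. It satisfies $a^2=\pm\alpha$, and
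\[
A=\Z[\eta,a]/(2\eta).
\]
\end{proposition}

\begin{proof}
Since $\s_q\Sigma^{1,1}\simeq\Sigma^{1,1}\s_{q-1}$, Theorem~\ref{thm:wood} gives cofiber sequences
\begin{equation}
\label{eq:slice-wood}
\Sigma^{1,1}\s_{q-1}\kq\xrightarrow{\eta}\s_q\kq\xrightarrow{\forg}\Sigma^{2q,q}\MZ
\qquad(q\geq0).
\end{equation}
The negative slices of the effective spectrum $\kq$ vanish.
Induction on $q$ therefore shows that $A_{p,q}=0$ for $p>2q$.
The long exact sequence of \eqref{eq:slice-wood} now reduces to isomorphisms
\begin{equation}
\label{eq:eta}
\eta\colon A_{p-1,q-1}\xrightarrow{\cong}A_{p,q}\qquad(p\leq2q-2)
\end{equation}
and exact sequences
\[
0\to A_{2q,q}\xrightarrow{\forg}\Z\beta^q\xrightarrow{\hyp}A_{2q-2,q-1}\xrightarrow{\eta}A_{2q-1,q}\to0.
\]
In particular $\forg$ is injective on the line $p=2q$, so \eqref{eq:rank} determines $\hyp$.

For even $q$ we get $\hyp(\beta^q)=0$.
This gives the class $a$, and shows that $A_{4m,2m}$ is infinite cyclic on $a^m$.
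For $q=2m+1$ we get $\hyp(\beta^q)=2a^m$.
Hence $A_{2q,q}=0$, and $A_{2q-1,q}$ has order two with generator $\eta a^m$.
For even $q$, the group $A_{2q-1,q}$ is then a quotient of $A_{2q-2,q-1}=0$.
All remaining groups are given by \eqref{eq:eta}, which proves the formula for $A$.

Finally, $\forg(\alpha)$ is a unit of $\bigoplus_q\pi_{2q,q}\KGL=\Z[\beta^{\pm1}]$.
So it equals $\pm\beta^4$, and $\alpha=\pm a^2$ in $A$.
\end{proof}

\begin{theorem}
\label{thm:slices}
Over every field of characteristic $\neq2$, the slices $\s_q\kq$ vanish for $q<0$, and for $n\geq0$ we have
\begin{align*}
\s_{2n}\kq&\simeq\bigvee_{m=0}^{n-1}\Sigma^{2n+2m,2n}\MZ/2\ \vee\ \Sigma^{4n,2n}\MZ,\\
\s_{2n+1}\kq&\simeq\bigvee_{m=0}^{n}\Sigma^{2n+2m+1,2n+1}\MZ/2.
\end{align*}
The slices of $\KQ$ are given, for all $n\in\Z$, by the same formulas with no lower bound on $m$.
The map $\s_*\kq\to\s_*\KQ$ is multiplicative, and it is the inclusion of the corresponding summands.
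\end{theorem}

\begin{proof}
Multiplicativity and the vanishing of the negative slices were noted above.
Let $\C_q\subset\SH$ be the localizing subcategory generated by $\Sigma^{0,q}\MZ$.
By \eqref{eq:slice-wood} and induction, it contains $\s_q\kq$.
Every $\E\in\C_q$ has $\f_{q+1}\E=0$, since $\f_{q+1}$ preserves colimits.
As $\MZ=\s_0\unit$, restriction along the unit is therefore a bijection
\begin{equation}
\label{eq:maps}
[\Sigma^{p,q}\MZ,\E]\xrightarrow{\cong}\pi_{p,q}\E.
\end{equation}
In particular, $\pi_{*,q}$ detects equivalences in $\C_q$.

The monomials of weight $q$ in $A$ are $\eta^{q-2m}a^m\in A_{q+2m,q}$ for $0\leq m\leq q/2$.
By \eqref{eq:maps}, each defines a map $\Sigma^{q+2m,q}\MZ\to\s_q\kq$.
If $m<q/2$, the monomial has order two, so this map extends over $\Sigma^{q+2m,q}\MZ/2$.
The extension is unique because $A_{q+2m+1,q}=0$.
The sum of these maps goes from the asserted wedge to $\s_q\kq$.
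It is an isomorphism on $\pi_{*,q}$ by Proposition~\ref{prop:ring}, and hence an equivalence.

The map $\kq[\alpha^{-1}]\to\KQ$ is an equivalence, because every compact generator $\Sigma^{s,t}X_+$ of $\SH$ becomes very effective after applying $\Sigma^{8,4}$ often enough.
Slices commute with colimits, so $\s_q\KQ\in\C_q$ and
\[
\bigoplus_{p,q}\pi_{p,q}\s_q\KQ=A[\alpha^{-1}]=\Z[\eta,a^{\pm1}]/(2\eta).
\]
The argument of the previous paragraph now decomposes $\s_q\KQ$, with one summand for each integer $m\leq q/2$.
For $m\geq0$, the map defining this summand is the one for $\kq$ followed by $\s_q\kq\to\s_q\KQ$.
This proves the last assertion.
\end{proof}

\begin{remark}
The class $a$ is written $\sqrt{\alpha}$ in \cite{ARO}.
The slices of $\KQ$ were first computed in \cite{RO}, using the solution of the homotopy limit problem over prime fields.
That they can be recovered from those of $\kq$ by inverting $\alpha$ is noted in \cite[\S4]{KRO}.
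\end{remark}

\end{document}
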